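\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\om}{\omega}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}

\begin{document}
\title{The Fermat equation has infinitely many Frey motives of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}
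\maketitle
\begin{abstract}
We classify the rank three local systems of geometric origin that can play the role of the Frey curve for $Ax^p+By^p+Cz^p=0$. There are infinitely many, but only finitely many are defined over CM fields.
\end{abstract}

\section{Introduction}

Modularity of elliptic curves was proved over real quadratic fields by Freitas, Le Hung and Siksek \cite{fls}, over totally real cubic fields by Derickx, Najman and Siksek \cite{dns}, and over totally real quartic fields not containing $\sqrt5$ by Box \cite{box}. One of the main uses of such theorems is the study of
\begin{equation}\label{fermat}
Ax^p+By^p+Cz^p=0,\qquad xyz\neq0 .
\end{equation}
Modularity alone does not settle (\ref{fermat}), even over $\Q$ and for large $p$. After level lowering, solutions of an $S$-unit equation give elliptic curves that cannot be told apart from the Frey curve; see \cite{fs}. For other equations the usual remedy is a second Frey curve. For (\ref{fermat}) there is none: Darmon \cite{darmon} showed that the two-dimensional Frey representation of signature $(p,p,p)$ is unique, and comes from the Legendre family.

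In this article we show that abelian varieties of higher dimension give nothing new either, and we determine everything that exists in rank three. There, uniqueness gives way to an infinite family.

We fall short of the Diophantine goal. We prove no new case of (\ref{fermat}) and no new modularity theorem. Section \ref{further} describes what is missing.

\subsection{Frey local systems}
Let $U=\P^1\setminus\{0,1,\infty\}$. We choose standard loops with $\gamma_0\gamma_1\gamma_\infty=1$, and identify a local system on $U(\CC)$ with the triple $(g_0,g_1,g_\infty)$ of their images. A solution of (\ref{fermat}) gives the point
\begin{equation}\label{tdef}
t=-Ax^p/Cz^p\in U(\Q),\qquad 1-t=-By^p/Cz^p .
\end{equation}
Away from $ABC$, this point meets $0$, $1$ and $\infty$ with multiplicities divisible by $p$. Unipotent monodromy therefore disappears modulo $p$, while scalar monodromy can be removed by twisting.

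\begin{definition}
A \emph{Frey local system of type $a$} is an irreducible triple for which $g_0$, $g_1$ and $a^{-1}g_\infty$ are unipotent. An irreducible complex local system is \emph{geometric} if, on a dense open subset, it is a subquotient of $R^ig_!\CC$ for a morphism $g$ of varieties.
\end{definition}

Taking determinants gives $a^n=1$ in rank $n$. In rank two the only example is the Legendre local system, of type $-1$.

\begin{theorem}\label{abelianthm}
A Frey local system of rank greater than one that occurs in $H^1$ of a family of abelian varieties is the Legendre local system.
\end{theorem}

Put $\om=e^{2\pi i/3}$ and $K=\Q(\om)$. Consider the elliptic curve
\[
E:\;s^3=t(1-t),
\]
with origin at infinity, and the map $\pi:E\to\P^1$ given by $t$. The group $\mu_3$ acts on $E$ and on $\Lambda=H_1(E(\CC),\Z)$. The loop $\gamma_0\gamma_1^{-1}$ has three lifts $\tau_1,\tau_2,\tau_3$ to $E$. They generate $\Lambda$, and their sum is zero.

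\begin{theorem}\label{mainthm}
The geometric Frey local systems of rank three are the following.
\begin{itemize}
\item[(i)] The only one of type $1$ is the symmetric square of the Legendre local system.
\item[(ii)] Those of type $\om$ are in bijection with the $\mu_3$-orbits of finite order characters $\chi:\Lambda\to\CC^\times$. The local system $M_\chi$ corresponding to $\chi$ has Zariski dense monodromy in $\mathrm{SL}_3$, and satisfies
\begin{equation}\label{traceformula}
\tr\big((g_0g_1^{-1})^{\pm1}\big)=9+\chi(\tau_1)^{\pm1}+\chi(\tau_2)^{\pm1}+\chi(\tau_3)^{\pm1}.
\end{equation}
\item[(iii)] Those of type $\om^2$ are the complex conjugates of those of type $\om$.
\end{itemize}
\end{theorem}

The three $\mu_3$-invariant characters give the local system of ${}_3F_2(\frac13,\frac13,\frac13;1,1;t)$, up to twisting and permuting the three cusps. None of the other $M_\chi$ is rigid.

\subsection{Galois representations}
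Fix a prime $p\geq5$ and an isomorphism $\CC\simeq\overline{\Q}_p$. We normalise Hodge--Tate weights so that $\Q_p(-1)$ has weight $1$.

\begin{theorem}\label{arithm}
Let $\chi$ be a character of $\Lambda$ of order $N$ that is not $\mu_3$-invariant, and let $L=K(E[N])$. Then $M_\chi$ comes from a lisse $\overline{\Q}_p$-sheaf $\cM_\chi$ on $U$ over $\O_L[1/3Np]$, pure of weight $2$, with the following properties.
\begin{itemize}
\item[(i)] Each stalk $\cM_{\chi,t}$ with $t\in U(L)$ occurs in $H^2_c$ of an explicit surface. It is de Rham, with Hodge--Tate weights $0,1,2$ for every embedding of $L$.
\item[(ii)] Let $A,B,C$ be non-zero integers, let $(x,y,z)$ be a primitive integer solution of \eqref{fermat}, and define $t$ by \eqref{tdef}. Then a cubic twist of $\cM_{\chi,t}$ has mod $p$ reduction unramified outside $3NABCp$.
\end{itemize}
On the other hand, only finitely many of the $M_\chi$ descend to a CM field.
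\end{theorem}

\subsection{Earlier work}
The closest result is that of Lam and Litt \cite{lamlitt}. They classified the geometric rank two local systems on the line minus four points having three unipotent local monodromies and one that is minus a unipotent. They did so by applying Katz's middle convolution \cite{katz} to torsion characters of an elliptic double cover. The idea of our proof of Theorem \ref{mainthm} (ii) is theirs. We need a triple cover and two convolutions to reach the three-punctured line, which is the curve relevant to (\ref{fermat}).

Rank three character varieties of $U$ are known to be deformations of $\mathbb{G}_m^2/\mu_3$ by work of Etingof, Oblomkov and Rains \cite{eor}. That middle convolution acts on their parameters through a Weyl group is due to Crawley-Boevey and Shaw \cite{cbs}. For the rank two hypergeometric motives used in Darmon's programme, see \cite{gprv}.

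\subsection{Overview}
Section \ref{methods} collects the results we use. In Section \ref{typeone} we prove Theorem \ref{abelianthm} and Theorem \ref{mainthm} (i) by Hodge theory. In Section \ref{typeomega} we prove the rest of Theorem \ref{mainthm}, as well as congruences between the $M_\chi$. Theorem \ref{arithm} is proved in Section \ref{arith}.

\section{Methods for studying local systems on $U$}\label{methods}

\subsection{Middle convolution}\label{mcsec}
Let $k$ be an algebraically closed field and let $\lambda\in k^\times$. Let $V$ be a representation of $\pi_1(U(\CC))$ over $k$, with matrices $A_0,A_1,A_\infty$. Following Dettweiler and Reiter \cite{dr}, we define $C_\lambda(V)$ to be $V\oplus V$, with $\gamma_0$ and $\gamma_1$ acting by
\[
B_0=\begin{pmatrix}\lambda A_0&A_1-1\\0&1\end{pmatrix},\qquad
B_1=\begin{pmatrix}1&0\\ \lambda(A_0-1)&\lambda A_1\end{pmatrix}.
\]
This functor is exact, and makes sense over any ring in which $\lambda$ is a unit.

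Suppose that $\lambda\neq1$. There are three subrepresentations whose sum is direct:
\[
\ker(A_0-1)\oplus0,\qquad 0\oplus\ker(A_1-1),\qquad \ker(B_0-1)\cap\ker(B_1-1).
\]
The pair $(B_0,B_1)$ acts on them by the scalars
\begin{equation}\label{threechars}
(\lambda,1),\qquad(1,\lambda),\qquad(1,1).
\end{equation}
The third has the same dimension as $\ker(A_\infty-\lambda)$. The quotient by their sum is the \emph{middle convolution} $\MC_\lambda(V)$. We write $J(\alpha,l)$ for a Jordan block of size $l$ and eigenvalue $\alpha$.

\begin{theorem}[Katz \cite{katz}, Dettweiler--Reiter \cite{dr}]\label{mcthm}
Suppose that $V$ is irreducible of rank greater than one and that $\lambda\neq1$. Then $\MC_\lambda(V)$ is irreducible, and $\MC_{\lambda^{-1}}\MC_\lambda(V)\simeq V$. Its Jordan blocks are as follows.
\begin{itemize}
\item At $0$ and $1$, a block $J(\alpha,l)$ becomes $J(\alpha\lambda,l')$. Here $l'=l-1$ if $\alpha=1$, $l'=l+1$ if $\alpha=\lambda^{-1}$, and $l'=l$ otherwise. All remaining blocks are $J(1,1)$.
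\item At $\infty$, a block $J(\beta,l)$ becomes $J(\beta\lambda^{-1},l')$. Here $l'=l+1$ if $\beta=1$, $l'=l-1$ if $\beta=\lambda$, and $l'=l$ otherwise. All remaining blocks are $J(\lambda^{-1},1)$.
\end{itemize}
\end{theorem}

Now let $k=\CC$, and let $\cK_\lambda$ be the rank one local system on $\mathbb{G}_m$ with monodromy $\lambda$ around $0$. The stalk of $\MC_\lambda(V)$ at $t$ is then the image of
\begin{equation}\label{parabolic}
H^1_c\big(U\setminus\{t\},V\otimes\cK_\lambda(t-u)\big)\longrightarrow H^1\big(U\setminus\{t\},V\otimes\cK_\lambda(t-u)\big),
\end{equation}
where $u$ is the coordinate on $U\setminus\{t\}$.

\subsection{Geometric local systems}\label{geomsec}
Let $V$ be geometric. By resolution of singularities and Deligne's semisimplicity theorem, $V$ is a direct summand of $R^jh_*\CC$ over a dense open $U'\subset U$, for a smooth projective morphism $h:Y\to U'$. This has two consequences.
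\begin{itemize}
\item The identity component of the Zariski closure of the monodromy group of $V$ is semisimple \cite[4.2.9]{hodge2}.
\item The local system $V$ underlies a polarisable complex variation of Hodge structure \cite[1.13]{finitude}.
\end{itemize}

\begin{lemma}\label{geomlemma}
If $V$ is geometric of rank greater than one and $\lambda\neq1$ is a root of unity, then $\MC_\lambda(V)$ is geometric. So is any twist of $V$ by a character of finite order.
\end{lemma}
\begin{proof}
Let $m$ be the order of $\lambda$, and consider the family of varieties
\[
Z_t=\{(P,w)\in Y\times\mathbb{G}_m\mid w^m=t-h(P)\},\qquad t\in U'.
\]
In the Leray spectral sequence with compact supports for $Z_t\to U'\setminus\{t\}$, no differential meets $E_2^{1,j}$. Hence $H^1_c(U'\setminus\{t\},V\otimes\cK_\lambda(t-u))$ is a subquotient of $H_c^{j+1}(Z_t)$. It surjects onto the image of (\ref{parabolic}), compatibly with monodromy in $t$. For a twist, pull $Y$ back to a cyclic cover of $U'$.
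\end{proof}

\subsection{Higgs bundles}\label{higgssec}
Let $V$ be a Frey local system underlying a polarisable complex variation of Hodge structure. Note that $\Omega^1_{\P^1}(0+1+\infty)\simeq\O(1)$. The graded pieces of the Hodge filtration on the canonical extension of $V$ thus form a Higgs bundle
\[
H=\bigoplus_jH^j,\qquad \theta:H^j\to H^{j-1}\otimes\O(1).
\]
By Simpson \cite{simpson}, the corresponding parabolic Higgs bundle is stable and determines $V$. Each local monodromy has a single eigenvalue, so there is a single parabolic weight at each cusp. Stability is therefore the usual condition: every non-zero proper $\theta$-invariant subbundle has slope less than $\mu=\deg H/\mathrm{rk}\,H$. In type $1$ the parabolic weights vanish and $\mu=0$.

\section{Abelian varieties and type $1$}\label{typeone}

\begin{lemma}\label{twostep}
Suppose that $V$ as in Section \ref{higgssec} has rank greater than one, and that at most two of the $H^j$ are non-zero. Then $V$ has rank two.
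\end{lemma}
\begin{proof}
A stable Higgs bundle is indecomposable, and vector bundles on $\P^1$ split. So $\theta\neq0$, and after renumbering we have $H=H^1\oplus H^0$. Write
\[
H^1=\bigoplus_i\O(a_i),\qquad H^0=\bigoplus_j\O(b_j).
\]
Each $\O(b_j)$ is a Higgs subbundle and each $\O(a_i)$ is a Higgs quotient. Hence $b_j<\mu<a_i$, and $a_i\geq b_j+1$ for all $i$ and $j$.

The component $\O(a_i)\to\O(b_j+1)$ of $\theta$ vanishes unless $a_i=b_j+1$. In that case it is a constant, $a_i$ is minimal and $b_j$ is maximal. So $\theta$ is given by a single non-zero constant matrix. Row and column operations split off a direct summand of $(H,\theta)$ of rank two, which must be all of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelianthm}]
The $V$-isotypic part of $H^1$ is a tensor product of a variation on $V$ with a constant complex Hodge structure \cite[1.13]{finitude}. So $V$ has at most two Hodge bundles, and has rank two by Lemma \ref{twostep}. By irreducibility we may take
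\[
g_0=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad g_1=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad c\neq0 .
\]
Then $2+c=\tr(g_0g_1)=\pm2$, so $c=-4$. This is the Legendre local system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (i)]
Let $V$ be geometric of rank three and type $1$. By Lemma \ref{twostep} and indecomposability, $H$ is a sum of three line bundles $H^j=\O(d_j)$, $j=0,1,2$, and both components of $\theta$ are non-zero. Thus $d_2\leq d_1+1\leq d_0+2$. Stability gives $d_0<0<d_2$.

It follows that $(d_0,d_1,d_2)=(-1,0,1)$, and that both components of $\theta$ are isomorphisms. This determines $(H,\theta)$, so there is at most one such $V$. The symmetric square of the Legendre local system is one.
\end{proof}

\section{Type $\om$}\label{typeomega}

Let $k$ be algebraically closed of characteristic different from $3$, and let $\om\in k$ be a primitive cube root of unity.

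\begin{lemma}\label{autoirr}
A rank three triple over $k$ with $g_0$, $g_1$ and $\om^{-1}g_\infty$ unipotent is irreducible. With exactly three exceptions up to isomorphism, each of $g_0,g_1,g_\infty$ has a single Jordan block.
\end{lemma}
\begin{proof}
Taking determinants on an invariant subspace of dimension $d$ gives $\om^d=1$. This proves irreducibility.

If one of the three matrices has several Jordan blocks, it has an eigenspace of dimension at least two. Any two of the matrices generate the monodromy group, so they have no common eigenvector. Hence the matrix in question is a scalar times a transvection, and the other two have a single block.

For each of its three possible positions, Levelt's theorem \cite[Theorem 3.5]{bh} gives a unique triple. After twisting, it is defined by two companion matrices with entries in $\Z[\om]$. The proof of Levelt's theorem is valid over any field.
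\end{proof}

We call the three exceptions \emph{hypergeometric}, and the other triples \emph{regular}.

\subsection{Two convolutions}
The quotient of $\pi_1(U(\CC))$ by the relations $\gamma_0^3=\gamma_1^3=\gamma_\infty^3=1$ is the Euclidean triangle group $\Delta=\Lambda\rtimes\mu_3$. For $\chi:\Lambda\to k^\times$, put $F_\chi=\mathrm{Ind}_\Lambda^\Delta\chi$. Each $\gamma_i$ acts on $F_\chi$ with eigenvalues $1,\om,\om^2$.

By Clifford theory, the irreducible rank three representations of $\Delta$ are the $F_\chi$ with $\chi$ not $\mu_3$-invariant. Two of them are isomorphic exactly when the characters lie in the same orbit.

Let $T=\cK_\om(u(1-u))$, which has monodromy $\om$ at all three cusps. For non-invariant $\chi$ we define
\[
M_\chi=\MC_{\om^2}\big(T\otimes\MC_\om(F_\chi)\big).
\]

\begin{proposition}\label{bijection}
The map $\chi\mapsto M_\chi$ is a bijection from $\mu_3$-orbits of non-invariant characters $\Lambda\to k^\times$ to isomorphism classes of regular triples.
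\end{proposition}
\begin{proof}
Theorem \ref{mcthm} gives the following Jordan forms, where blocks of size one are denoted by their eigenvalue.
\[
\begin{array}{l|l|l}
&\text{at $0$ and at $1$}&\text{at }\infty\\ \hline
F_\chi&1,\ \om,\ \om^2&1,\ \om,\ \om^2\\
\MC_\om(F_\chi)&J(1,2),\ \om^2&J(\om^2,2),\ \om\\
T\otimes\MC_\om(F_\chi)&J(\om,2),\ 1&J(1,2),\ \om^2\\
M_\chi&J(1,3)&J(\om,3)
\end{array}
\]
In both convolutions, each of the three subrepresentations in Section \ref{mcsec} is a line. The rank thus remains $6-3=3$.

Conversely, start with a regular triple. Apply $\MC_\om$, twist by $T^{-1}$, and apply $\MC_{\om^2}$. By Theorem \ref{mcthm}, this runs through the table from bottom to top and inverts the construction. The result is irreducible, and its local monodromies have eigenvalues $1,\om,\om^2$. It therefore factors through $\Delta$, and equals $F_\chi$ for a unique orbit of non-invariant characters.
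\end{proof}

\subsection{Traces}
We now take $k=\CC$. Multiplying out the matrices in Section \ref{mcsec}, we find for $V$ of rank three that
\[
\tr(B_0B_1^{-1})=\tr(A_0A_1^{-1})+(\lambda-1)\tr(A_0)+(\lambda^{-1}-1)\tr(A_1^{-1})+3 .
\]
The same formula holds with the indices $0$ and $1$ exchanged. For $\lambda=\om^{\pm1}$, the three characters (\ref{threechars}) contribute $\lambda+\lambda^{-1}+1=0$. So in both of our convolutions, this is also the trace on $\MC_\lambda(V)$.

On $F_\chi$, the trace of $\gamma_0\gamma_1^{-1}$ is $\sum_i\chi(\tau_i)$. In the first convolution $\tr(A_0)=\tr(A_1^{-1})=0$, so the trace increases by $3$. Twisting by $T$ does not change it. In the second convolution $\tr(A_0)=\sqrt{-3}=-\tr(A_1^{-1})$, so the trace increases by
\[
(\om^2-\om)\sqrt{-3}+3=6 .
\]
The computation for $\gamma_1\gamma_0^{-1}$ is identical. This proves (\ref{traceformula}) for non-invariant $\chi$.

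\begin{lemma}\label{universal}
For each $\gamma\in\pi_1(U(\CC))$ there is a monic cubic $P_\gamma\in\Z[\om][\Lambda][X]$ such that
\[
\chi(P_\gamma)=\det(X-M_\chi(\gamma))
\]
for every $k$ as above and every non-invariant $\chi:\Lambda\to k^\times$. Modulo $1-\om$, it is the characteristic polynomial of $\gamma$ on the representation induced from the universal character of $\Lambda$.
\end{lemma}
\begin{proof}
Let $F$ be that induced representation, over the group ring $\Z[\om][\Lambda]$. Consider the rank $12$ representation
\[
W=C_{\om^2}(T\otimes C_\om(F)).
\]
Specialise it at a non-invariant $\chi$. By exactness, it has a filtration with the following quotients:
\begin{itemize}
\item $M_\chi$;
\item the three characters (\ref{threechars}) for $\lambda=\om^2$;
\item $C_{\om^2}(T\otimes\eta)$, where $\eta$ runs over the characters (\ref{threechars}) for $\lambda=\om$.
\end{itemize}
All but the first are defined over $\Z[\om]$ and are independent of $\chi$. Let $D_\gamma\in\Z[\om][X]$ be the product of their characteristic polynomials, which is monic of degree $9$. Then $D_\gamma$ divides $\det(X-W(\gamma))$, because it does so at a Zariski dense set of complex characters. We let $P_\gamma$ be the quotient.

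Modulo $1-\om$, the twist is trivial and both convolutions become $C_1$. The map
\[
C_1(V)\to V,\qquad (v_0,v_1)\mapsto(A_0-1)v_0+(A_1-1)v_1
\]
is equivariant, with trivial action on its kernel and cokernel. So $C_1$ multiplies characteristic polynomials by $(X-1)^{\mathrm{rk}\,V}$. It follows that
\[
\det(X-W(\gamma))\equiv(X-1)^9\det(X-F(\gamma))\quad\text{and}\quad D_\gamma\equiv(X-1)^9 .\qedhere
\]
\end{proof}

Now let $\chi$ be an invariant complex character, so that $\chi(\tau_i)=\zeta\in\mu_3$ for each $i$. A limit of characters of rank three representations is the character of a semisimple one. So there is a semisimple representation $M_\chi$ with characteristic polynomials $\chi(P_\gamma)$. By continuity and Lemma \ref{autoirr}, it is a Frey local system of type $\om$ satisfying (\ref{traceformula}).

It is not regular. Indeed, suppose it equals $M_{\chi'}$ for a non-invariant $\chi'$. By (\ref{traceformula}), the three numbers $\chi'(\tau_i)$, whose product is $1$, are then the roots of $(X-\zeta)^3$. This makes $\chi'$ invariant, a contradiction.

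The three invariant characters are distinguished by (\ref{traceformula}). They therefore give the three hypergeometric triples.

\subsection{The proof of Theorem \ref{mainthm}}
We have shown that the complex Frey local systems of rank three and type $\om$ are the $M_\chi$, one for each orbit of characters. It remains to decide which are geometric.

Invariant characters have finite order. The hypergeometric triples are rigid with quasi-unipotent local monodromy, so they are geometric by \cite[Theorem 8.4.1]{katz}.

Suppose that $\chi$ is not invariant. By Lemma \ref{geomlemma}, applied in both directions, $M_\chi$ is geometric if and only if $F_\chi$ is. If $\chi$ has finite order, then $F_\chi$ has finite monodromy and is geometric. Conversely, suppose that $F_\chi$ is geometric. The identity component of its algebraic monodromy group is semisimple by Section \ref{geomsec}. It is also abelian, since $\Lambda$ has finite index in $\Delta$. So it is trivial, and $\chi$ has finite order.

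The Zariski closure of the monodromy group of $M_\chi$ is generated by two unipotent elements, so it is connected. A connected irreducible subgroup of $\mathrm{SL}_3$ is $\mathrm{SL}_3$ or is conjugate to $\mathrm{SO}_3$. The latter is impossible, because $g_\infty$ does not have eigenvalue $1$. This proves part (ii), and part (iii) follows by complex conjugation.\qed

\subsection{Congruences}
For $\chi$ of finite order, $M_\chi$ has algebraic integer traces by Lemma \ref{universal}. We write $\overline{M}_\chi$ for its semisimplified reduction at a fixed prime of $\overline{\Q}$ above $\ell$.

\begin{corollary}\label{congruences}
Let $\chi$ and $\chi'$ have finite order.
\begin{itemize}
\item[(i)] If $\ell=3$, then $\overline{M}_\chi$ is the semisimplified reduction of $F_\chi$.
\item[(ii)] If $\chi'/\chi$ has $\ell$-power order, then $\overline{M}_\chi\simeq\overline{M}_{\chi'}$.
\item[(iii)] If $\ell\neq3$, then every Frey local system of rank three and type $\om$ over $\overline{\F}_\ell$ is the reduction of a geometric one.
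\end{itemize}
\end{corollary}
\begin{proof}
Parts (i) and (ii) follow from Lemma \ref{universal} and the Brauer--Nesbitt theorem. In (iii), a hypergeometric triple lifts by lifting its companion matrices. A regular triple comes from a character $\Lambda\to\overline{\F}_\ell^\times$ by Proposition \ref{bijection}. Its Teichm\"uller lift has finite order, and we apply Lemma \ref{universal} again.
\end{proof}

\section{The Frey representations}\label{arith}

In this section we prove Theorem \ref{arithm}.

\subsection{The sheaves}
Put $R=\O_L[1/3Np]$. The curve $E$ has good reduction away from $3$, so $[N]:E\to E$ is a Galois \'etale cover over $R$ with group $\Lambda/N\Lambda$. The character $\chi$ thus defines a rank one lisse sheaf on $E_R$. Since $\pi$ is finite \'etale over $U_R$, its pushforward is a lisse sheaf $\mathcal{F}$ of weight $0$ on $U_R$ extending $F_\chi$. The Kummer sheaves $\cK_{\om^{\pm1}}$ are also defined over $R$.

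We perform (\ref{parabolic}) in families over $U_R$. The relative curve is the complement of the four disjoint sections $0,1,\infty,t$ of $\P^1$. The sheaves are tamely ramified along these sections, because $R$ has generic characteristic zero. Hence the direct images, with and without compact supports, are lisse and commute with base change; see \cite[Chapter 4]{katz}.

Suppose that the input is pure of weight $w$. By Deligne \cite{weil2}, the image of (\ref{parabolic}) is pure of weight $w+1$, and the kernel has weights at most $w$. Applying this twice gives a lisse sheaf
\[
\cM_\chi=\MC_{\om^2}\big(T\otimes\MC_\om(\mathcal{F})\big)
\]
on $U_R$, pure of weight $2$, which extends $M_\chi$.

\subsection{The surfaces}
For $t\in U$, let $S_t$ be the surface of points $(Q,u,v,w)\in E\times U\times\mathbb{G}_m^2$ satisfying
\[
\pi(NQ)\in U,\qquad v^3=u-\pi(NQ),\qquad w^3=u(1-u)(t-u)^2 .
\]
The group $E[N]\times\mu_3\times\mu_3$ acts freely on $S_t$. Let $\psi$ be the character whose isotypic sheaf on the quotient is
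\[
\chi\otimes\cK_\om(u-\pi(NQ))\otimes T\otimes\cK_{\om^2}(t-u).
\]

We compute $H^2_c(S_t)_\psi$ by projecting to the $u$-line. In each of the two steps, $H^0_c$ vanishes because the curve is affine, and $H^2_c$ vanishes because the Kummer sheaf has non-trivial monodromy at the moving point. So $H_c^2(S_t)_\psi$ is obtained from $\mathcal{F}$ in the same way as $\cM_{\chi,t}$, except that we use the source of (\ref{parabolic}) in place of its image. That operation is exact and raises weights by at most one. By the description of the kernels above,
\[
\cM_{\chi,t}=\mathrm{Gr}^W_2H^2_c(S_t)_\psi .
\]

By the de Rham comparison theorem \cite{beilinson}, this representation is de Rham. Its Hodge--Tate weights are given by the Hodge numbers of the complex realisations of the right-hand side, for the various embeddings of $L$ and of the values of $\psi$.

As $t$ varies, each realisation is a rank three variation of weight $2$, with Hodge types among $(2,0)$, $(1,1)$ and $(0,2)$. It arises from the same two convolutions, for some non-invariant character and some primitive cube root of unity. So its monodromy at $0$ is $J(1,3)$. By Schmid \cite{schmid}, the limit mixed Hodge structure has weights $0$, $2$ and $4$, and the logarithm of monodromy has type $(-1,-1)$. Its types are therefore $(0,0)$, $(1,1)$ and $(2,2)$. All three Hodge numbers thus equal one, which proves (i).

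\subsection{Ramification}
Let $\kappa$ be the cubic character given by the stalk of $\cK_\om$ at $z^{-p}\in\mathbb{G}_m(L)$, and set $\rho=\cM_{\chi,t}\otimes\kappa$. Let $\qq\nmid3NABCp$ be a prime of $L$. It divides at most one of $x$, $y$ and $z$. If it divides none of them, then $t$ is a $\qq$-integral point of $U$, and $\rho$ is unramified at $\qq$.

Suppose that $\qq\mid x$. Then $\kappa$ is unramified at $\qq$, and $t$ meets the section $0$ with multiplicity $m=p\,v_\qq(x)$. By Abhyankar's lemma, the image of inertia is topologically generated by a conjugate of $g_0^m$. If $\qq\mid y$, the same holds with $g_1$ and $m=p\,v_\qq(y)$.

Suppose that $\qq\mid z$. Then $tz^p$ is a unit at $\qq$, so on inertia $\rho$ agrees with the stalk of $\cM_\chi\otimes\cK_\om$ at $t$. This sheaf has the unipotent monodromy $\om^{-1}g_\infty$ at $\infty$, and $t$ meets $\infty$ with multiplicity $p\,v_\qq(z)$.

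In all three cases, inertia acts through powers of $g^p$, where $g$ is unipotent and preserves a lattice. Since $(g-1)^3=0$ and $p\geq5$, we have $g^p\equiv1\bmod p$. This proves (ii).

\subsection{Fields of definition}
We may again assume that $\chi$ is not invariant. Let $\ff\subset\Z[\om]$ be its annihilator. There are finitely many $\chi$ for each $\ff$, so it suffices to bound $\ff$.

Suppose that $M_\chi$ descends to a CM field $F$, which we may assume contains $K$. An element $\sigma\in\mathrm{Gal}(\overline{K}/F)$ acts on $E[N]$ by some $\alpha_\sigma\in(\Z[\om]/N)^\times$. Both convolutions and the twist are defined over $K$. So $\sigma$ carries $M_\chi$ to $M_{\chi\circ\alpha_\sigma^{-1}}$.

By Proposition \ref{bijection}, $\alpha_\sigma$ is then congruent to an element of $\mu_3$ modulo $\ff$. By the theory of complex multiplication, $F$ contains the ray class field $K(\ff)$.

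It follows that $K(\ff)$ is a CM field. It is therefore Galois over $\Q$, and complex conjugation is central in its Galois group. So $\beta$ and $\overline{\beta}$ have the same Artin symbol for each $\beta\in\Z[\om]$ prime to $\ff\overline{\ff}$, and hence
\[
\beta^6\equiv\overline{\beta}{}^6\pmod{\ff}.
\]
Let $\mathfrak{l}^e$ be a prime power dividing $\ff$, of residue characteristic $\ell$. The elements $3+\om$ and $4+\om$ have norms $7$ and $13$, so one of them, say $\beta_0$, is prime to $\ell$. Choosing $\beta$ $\ell$-adically close to $\beta_0$ shows that $\mathfrak{l}^e$ divides the non-zero number $\beta_0^6-\overline{\beta}{}_0^6$. This bounds $\ff$, and completes the proof of Theorem \ref{arithm}.\qed

\section{Further study}\label{further}

To use these motives in the modular method, one needs to know that the mod $p$ representations of Theorem \ref{arithm} (ii) arise from automorphic forms of bounded level and weight. This requires automorphy, level lowering, and an analysis at the primes above $p$. None of these is proved here.

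The last assertion of Theorem \ref{arithm} locates the main difficulty. Apart from finitely many members, the family lives only over fields that are neither totally real nor CM, where the usual automorphy lifting theorems are unavailable.

The congruences needed for a prime switch do exist, however. Let $\chi$ have prime order $\ell\neq3$. By Corollary \ref{congruences}, $M_\chi$ is induced from a character modulo $3$, and is hypergeometric modulo $\ell$. Lifting theorems over the ray class fields of $K$ would therefore be a natural first step.

\end{document}
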